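\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{The loss limit of Gaussian grid state preparation, and a cat breeding circuit that approaches it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical Gottesman-Kitaev-Preskill states can be bred from squeezed cat states with beam splitters and homodyne detectors. Simulations of the standard circuit reach the 9.75 dB fault-tolerance criterion at 4\% photon loss, but not at 5\%. We introduce a passive, post-selected circuit in which the measured modes are weakly tapped, and solve it analytically. It meets the same criterion at 5.1\% loss with 15 dB cats, and at 5.2\% loss with stronger squeezing. We then prove that no adaptive Gaussian protocol meets it at 5.35\% loss or more, whatever the input states. If the shrinking of the grid is absorbed by rescaling later homodyne outcomes, the circuit tolerates 8.3\% loss, and the limit for all Gaussian protocols is 9.58\%. In both settings, tapped breeding attains the optimal effective squeezing to leading order in the loss.
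\end{abstract}
\maketitle

\section{Introduction}

Photonic architectures based on the Gottesman-Kitaev-Preskill (GKP) code \cite{gkp} need a supply of grid states of sufficient quality. A common benchmark is a qunaught state with 9.75 dB of symmetric effective squeezing \cite{aghaee}. In the cat breeding protocol \cite{vasconcelos,weigand}, such states are built by interfering squeezed cat states (SCS) and measuring all but one of the modes.

Solodovnikova, Andersen and Neergaard-Nielsen \cite{source} simulated this protocol with lossy SCS. With up to 13 cats of 15 dB squeezing, some homodyne outcomes passed the benchmark at 4\% loss, and none of those sampled did at 5\%. Alternating between $x$ and $p$ measurements did worse once loss was added. Later work has treated lossy breeding from squeezed single photons \cite{kim}, and circuits that interpolate between breeding and post-selected photon counting \cite{budinger}. Matul\'ik and Marek \cite{matulik} numerically optimized a single grid state against a known loss. These studies leave open whether the barrier near 5\% belongs to one circuit, to cat states, or to Gaussian processing as a whole.

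In this work, we show that the barrier belongs to Gaussian processing, and we locate it to within 0.15 percentage points. The lower bound comes from a new breeding circuit. The upper bound holds for arbitrary input states and allows inline squeezing, feedforward and post-selection. We also find that about half of the degradation arises because loss shrinks the grid, which can be absorbed by rescaling homodyne outcomes \cite{tzitrin,aghaee}. Table \ref{tab:summary} collects the results. Its first column uses the figure of merit and the loss model of Ref.\ \cite{source}. Like the 4\% figure, our tolerances describe what can be heralded with nonzero probability.

\begin{table}[b]
\caption{Input loss at which a 9.75 dB qunaught state can or cannot be heralded. The two lattices are defined in Sec.\ \ref{sec:grid}.}
\label{tab:summary}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Fixed & Rescaled\\ \colrule
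Standard circuit, 15 dB \cite{source} & 4\% & --\\
Tapped circuit, 15 dB & 5.1\% & 7.0\%\\
Tapped circuit, strong squeezing & 5.2\% & 8.3\%\\
Attainable with arbitrary inputs & 5.29\% & 9.57\%\\
Impossible for Gaussian protocols & $\geq5.35\%$ & $\geq9.58\%$
\end{tabular}
\end{ruledtabular}
\end{table}

Section \ref{sec:prelim} fixes the notation. In Sec.\ \ref{sec:tapped}, we derive the output of the new circuit and its loss tolerance. In Sec.\ \ref{sec:limit}, we prove the general limits. Section \ref{sec:methods} evaluates the finite sums behind Table \ref{tab:summary}, and Sec.\ \ref{sec:outlook} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Phase space methods}
We set $[\hat x,\hat p]=i$, so the vacuum has variance $1/2$. The characteristic function of a state is $\chi_\rho(\bm\xi)=\mathrm{Tr}[\rho\, e^{i\bm\xi\cdot\hat{\bm q}}]$, where $\hat{\bm q}$ lists the quadratures. A loss channel with transmissivity $\eta>0$ and loss $\ell=1-\eta$ acts as
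\begin{equation}
\chi(\bm\xi)\mapsto\chi(\sqrt\eta\,\bm\xi)\,e^{-\ell|\bm\xi|^2/4}.
\end{equation}
As in Ref.\ \cite{source}, this channel acts on every input state, and the subsequent Gaussian elements are ideal.

\subsection{Grid states}\label{sec:grid}
The effective squeezing \cite{duivenvoorden} is given by
\begin{equation}
\Delta_x^2=-\frac2\pi\ln|\langle e^{it\hat x}\rangle|,\qquad
\Delta_p^2=-\frac2\pi\ln|\langle e^{it\hat p}\rangle|,
\end{equation}
and its symmetric version is $\Delta_s^2=(\Delta_x^2+\Delta_p^2)/2$. The 9.75 dB criterion reads
\begin{equation}\label{eq:criterion}
\Delta_s^2\leq10^{-0.975}=0.105925\ldots
\end{equation}
We consider two values of $t$.

On the \emph{fixed lattice}, $t^2=2\pi$. The two displacements are the qunaught stabilizers, and this is the choice made in Ref.\ \cite{source}.

On the \emph{rescaled lattice}, $t^2=2\pi/\eta$. This gives the ordinary effective squeezing of $\tilde\rho$, defined by $\chi_{\tilde\rho}(\bm\xi)=\chi_\rho(\bm\xi/\sqrt\eta)$. Lemma \ref{lem:closure} below shows that $\tilde\rho$ is a physical state for every output considered here. A uniform dilation of phase space commutes with all symplectic maps. Suppose that all inputs of a later Gaussian circuit are dilated by the same factor. Its homodyne outcomes, divided by $\sqrt\eta$, then have exactly the distribution that the states $\tilde\rho$ would produce. This rescaling is due to Tzitrin et al.\ \cite{tzitrin}, and shrunken stabilizers are also used in Ref.\ \cite{aghaee}.

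\subsection{Squeezed cat states}
An even SCS has the wavefunction $\sum_{\sigma=\pm1}e^{-(x-\sigma\mu)^2/2s}$, where $s=e^{-2r}\leq1$. Thus 15 dB corresponds to $s=10^{-1.5}$. Its Wigner function is proportional to
\[
\sum_{\sigma,\sigma'}e^{-(x-\mu(\sigma+\sigma')/2)^2/s-sp^2-i\mu(\sigma-\sigma')p}.
\]
Applying the loss channel to each Gaussian gives
\begin{equation}\label{eq:cat}
W\propto\sum_{\sigma,\sigma'}\exp\Big[-\frac{(x-X)^2}{a}-\frac{p^2}{b}-iKp-\frac{\ell\mu^2}{\zeta}H\Big],
\end{equation}
where $H=(1-\sigma\sigma')/2$ and
\begin{gather*}
a=\eta s+\ell,\qquad b=\eta/s+\ell,\qquad \zeta=sb=\eta+\ell s,\\
X=\sqrt\eta\,\mu\,\frac{\sigma+\sigma'}{2},\qquad K=\sqrt\eta\,\mu\,\frac{\sigma-\sigma'}{\zeta}.
\end{gather*}

\section{Grid state preparation with tapped cat breeding}\label{sec:tapped}

An $N$-mode \emph{cascade} is a real beam splitter network whose last output is the equally weighted combination of its inputs \cite{source}. We call the other $N-1$ outputs the relative modes. Our circuit takes $M$ rows of $N$ identical SCS and has three steps.
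\begin{enumerate}
\item Each row passes through an $N$-mode cascade.
\item Each relative mode is split on a beam splitter of reflectivity $\lambda/(1+\lambda)$. We measure $p$ on the transmitted beam and $x$ on the tapped beam.
\item The $M$ remaining modes pass through an $M$-mode cascade, whose relative modes are measured in $x$.
\end{enumerate}
A run is accepted if all outcomes lie in a small window around zero. The standard circuit is the case $\lambda=0$, $M=1$.

The tap favors configurations in which the cats of a row point the same way, as in cat amplification by $x$ measurements \cite{laghaout}. This widens the envelope of the grid state, so that smaller cats suffice, and smaller cats dephase less. Step 3 reduces the required amplitude by a further factor $\sqrt M$. Related uses of Gaussian filters and of measurements in both quadratures appear in Refs.\ \cite{budinger,zheng,kim}.

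\subsection{Calculating the output grid state}
We work at zero outcomes and use the notation
\begin{gather}
d=2\mu\sqrt{\eta/N},\qquad D=d\sqrt M,\nonumber\\
\alpha=\frac{\lambda}{1+a\lambda}\,\frac{d^2}{4},\qquad
\beta=\frac{\lambda b}{b+\lambda}\,\frac{d^2}{4\zeta^2},\label{eq:params}\\
u=N\Big[\frac{\ell d^2}{4\eta\zeta}+\beta-\alpha\Big],\qquad v=e^{-u}.\nonumber
\end{gather}
Here $d$ is the peak spacing of a row and $D$ that of the output. Since $ab\geq1$ and $\zeta\leq1$, we have $\beta\geq\alpha$ and $v\leq1$.

\subsubsection*{Beam splitter cascade}
The Wigner function of a row is a sum over two sign strings $\bm\sigma,\bm\sigma'\in\{\pm1\}^N$. Let $j$ and $j'$ count their plus signs, and let $H$ be their Hamming distance. The vectors $\bm X$ and $\bm K$ formed from Eq.\ \eqref{eq:cat} satisfy
\[
|\bm X|^2=\frac{Nd^2}{4}(N-H),\qquad |\bm K|^2=\frac{Nd^2}{\zeta^2}H.
\]
The cascade rotates both vectors and leaves the widths $a$ and $b$ unchanged. Their components in the last mode are
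\[
X_\parallel=\frac d2(j+j'-N),\qquad K_\parallel=\frac d\zeta(j-j').
\]

\subsubsection*{Tapped measurements}
Zero outcomes in step 2 project each relative mode onto the Wigner function $e^{-\lambda x^2-p^2/\lambda}$. Up to a common constant, the Gaussian integrals over these modes give
\[
\exp\Big[-\frac{\lambda\,(|\bm X|^2-X_\parallel^2)}{1+a\lambda}-\frac{\lambda b\,(|\bm K|^2-K_\parallel^2)}{4(b+\lambda)}\Big].
\]
We combine this with the last term of Eq.\ \eqref{eq:cat} and sum over the strings with given $j$ and $j'$. The resulting weights are
\begin{equation}\label{eq:w}
w_{jj'}=T_{jj'}\,e^{\alpha(j+j'-N)^2+\beta(j-j')^2},\qquad T_{jj'}=\sum_{\bm\sigma,\bm\sigma'}v^H.
\end{equation}
After a Fourier transform in $p$, the density matrix $R(x,y)=\langle x+y/2|\rho|x-y/2\rangle$ of the row output is
\begin{equation}\label{eq:row}
R(x,y)\propto\sum_{j,j'}w_{jj'}\,e^{-(x-X_\parallel)^2/a-b(y-K_\parallel)^2/4}.
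\end{equation}

\subsubsection*{Combining the rows}
Zero outcomes in step 3 force all rows to the same position, so
\begin{equation}\label{eq:out}
R_{\rm out}(x,y)\propto R\big(x/\sqrt M,\,y/\sqrt M\big)^M.
\end{equation}
The dominant terms are those in which all rows have the same $(j,j')$. With $\delta=\pi-tD/2$, we define
\begin{gather}
Z_0=\sum_jw_{jj}^M,\qquad Z_p=\sum_jw_{j+1,j}^M,\nonumber\\
Z_x=\sum_jw_{jj}^M\cos[\delta(2j-N)].\label{eq:Z}
\end{gather}
The other terms are controlled by $\varepsilon=\Theta_p^M\Theta_x-1$, where
\begin{align}
\Theta_p&=\sum_{k\in\mathbb Z}e^{-(bd^2/4\zeta^2-\beta+\alpha)k^2},\nonumber\\
\Theta_x&=\prod_{k=1}^{M-1}\Big[1+\frac{\binom Mk}{e^{k(M-k)d^2/(Ma)}-1}\Big].\label{eq:eps}
\end{align}

\begin{proposition}\label{prop}
If $Z_x/Z_0>\varepsilon$, the output at zero outcomes satisfies
\begin{align}
\Delta_x^2&\leq\frac{at^2}{2\pi}-\frac2\pi\ln\frac{Z_x/Z_0-\varepsilon}{1+\varepsilon},\label{eq:Dx}\\
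\Delta_p^2&\leq\frac{b(t-D/\zeta)^2}{2\pi}-\frac2\pi\ln\frac{Z_p/Z_0}{1+\varepsilon}.\label{eq:Dp}
\end{align}
\end{proposition}

\begin{proof}
Expand Eq.\ \eqref{eq:out} over tuples $(j_i,j_i')_{i=1}^M$. Every term is a positive Gaussian in $x$ of the same width, and we measure its integral in units of $\sqrt{\pi a}$. At $y=0$, the tuples with $j_i=j_i'=j$ for all $i$ are centered at $D(j-N/2)$ and have total weight $Z_0$. Appendix \ref{app:overlap} shows that the other tuples have total weight at most $\varepsilon Z_0$. The trace is therefore at most $(1+\varepsilon)Z_0$, and
\[
\Big|\int R_{\rm out}(x,0)e^{itx}dx\Big|\geq e^{-at^2/4}(Z_x-\varepsilon Z_0).
\]
This gives Eq.\ \eqref{eq:Dx}. The unnormalized value of $\langle e^{it\hat p}\rangle$ is $\int R_{\rm out}(x,t)\,dx$. Keeping only the tuples with $(j_i,j_i')=(j+1,j)$ for all $i$ bounds it from below by $Z_p\,e^{-b(t-D/\zeta)^2/4}$. This gives Eq.\ \eqref{eq:Dp}.
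\end{proof}

As a check, take the standard circuit with $N=9$, $\eta=0.92$, $\mu^2=9\pi/2$ and 12 dB cats. Equations \eqref{eq:Dx} and \eqref{eq:Dp} give 7.52 dB and 7.04 dB, which are the simulated values in Ref.\ \cite{source}.

\subsection{Loss tolerance at 9.75 dB}

\begin{theorem}\label{thm:finite}
Tapped breeding meets Eq.\ \eqref{eq:criterion} with nonzero probability in each of the following cases:
\begin{itemize}
\item[(A)] fixed lattice, $\ell=5.1\%$, 15 dB cats;
\item[(B)] fixed lattice, $\ell=5.2\%$, sufficiently small $s$;
\item[(C)] rescaled lattice, $\ell=7.0\%$, 15 dB cats;
\item[(D)] rescaled lattice, $\ell=8.3\%$, sufficiently small $s$.
\end{itemize}
\end{theorem}

\begin{proof}
Table \ref{tab:params} lists the circuit parameters and the bounds of Proposition \ref{prop}, which are evaluated in Sec.\ \ref{sec:methods}. In each case $\Delta_s^2\leq0.1054$, so Eq.\ \eqref{eq:criterion} holds strictly. In cases B and D we take $D=\zeta t$. The first term of Eq.\ \eqref{eq:Dp} then vanishes for every $s$, and the remaining terms are continuous as $s\to0$. The inequality therefore holds for small $s>0$.

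For fixed $s>0$, the outcome density and the unnormalized stabilizer expectation values are continuous in the outcomes, and the density is positive at zero. A small enough window thus has nonzero probability and still satisfies the criterion.
\end{proof}

Any smaller loss is also tolerated, since it can be topped up with an attenuator.

\subsection{The limit of small loss}

\begin{theorem}\label{thm:asym}
As $\ell\to0$, tapped breeding with $M=1$ and suitable $N$, $\lambda$, $\mu$ and $s$ achieves $\Delta_s^2\leq(2+o(1))\ell$ on the fixed lattice, and $\Delta_s^2\leq(1+o(1))\ell$ on the rescaled lattice.
\end{theorem}

\begin{proof}
Set $D=\zeta t$ and let $s\to0$ at each $\ell$, so that $a\to\ell$ and $\varepsilon\to0$. Then $\delta\to\pi\ell$ on the fixed lattice and $\delta\to0$ on the rescaled lattice. Fix $u_0>0$, put $v_0=e^{-u_0}$, and fix $0<\kappa<(1+v_0)/2$. Choose
\[
N=\lceil2u_0/(\pi\ell)\rceil,\qquad\lambda=2\kappa/(\pi N).
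\]
As $\ell\to0$, Eq.\ \eqref{eq:params} gives $N\alpha\to\kappa$, $N\beta\to\kappa$ and $u\to u_0$.

The sum over sign strings factorizes,
\[
\sum_{j,j'}T_{jj'}\,e^{y(j+j'-N)+i\theta(j-j')}=(2\cosh y+2v\cos\theta)^N,
\]
and $e^{\alpha m^2}\propto\int e^{-y^2/4\alpha+ym}dy$. Let $\mathbb E$ denote the average over $y\in\mathbb R$ and $|\theta|\leq\pi$ with density proportional to
\[
e^{-y^2/4\alpha}(\cosh y+v\cos\theta)^N.
\]
Taking Fourier coefficients in $\theta$, and shifting $y$ by $i\delta$ for $Z_x$, we obtain
\begin{equation}\label{eq:HS}
\frac{Z_p}{Z_0}=e^\beta\,\mathbb E\cos\theta,\qquad
\frac{Z_x}{Z_0}=e^{\delta^2/4\alpha}\,\mathbb E\cos\frac{\delta y}{2\alpha}.
\end{equation}

We have $\cosh y+v\leq(1+v)e^{y^2/(2+2v)}$. This follows by comparing Taylor coefficients, because $(1+v)^{k-1}\leq(2k-1)!!$ for $k\geq1$. Since $2\kappa<1+v_0$, the density therefore has a unique, nondegenerate maximum at the origin and Gaussian tails in $y$, uniformly for small $\ell$. Laplace's method gives
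\[
N\,\mathbb E\,\theta^2\to\frac{1+v_0}{v_0},\qquad
N\,\mathbb E\,y^2\to\frac{2\kappa(1+v_0)}{1+v_0-2\kappa},
\]
with fourth moments of order $N^{-2}$. The ratio $\delta/\alpha$ stays bounded, so both cosines in Eq.\ \eqref{eq:HS} can be expanded to second order:
\begin{align*}
-N\ln(Z_p/Z_0)&\to\frac{1+v_0}{2v_0}-\kappa,\\
-N\ln(Z_x/Z_0)&\to\frac{2u_0^2}{1+v_0-2\kappa}\quad\text{(fixed lattice)}.
\end{align*}
Put $h=2u_0/(1+v_0-2\kappa)$. The bounds of Proposition \ref{prop}, divided by $\ell$, tend to
\begin{equation}\label{eq:limits}
\frac{\Delta_p^2}{\ell}:\ \frac{\sinh u_0}{u_0}+\frac1h,\qquad
\frac{\Delta_x^2}{\ell}:\ \begin{cases}1+h&\text{(fixed)},\\ 1&\text{(rescaled)}.\end{cases}
\end{equation}
For $u_0<1/2$, every $h\geq1$ is obtained from an allowed $\kappa$. Take $h=1$ on the fixed lattice and $h$ large on the rescaled lattice, and then take $u_0$ small. The limits for $\Delta_s^2/\ell$ come arbitrarily close to 2 and 1.
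\end{proof}

The tap is what allows $u_0$ to be small. Without it, $\kappa=0$, and the first limit in Eq.\ \eqref{eq:limits} becomes $(1+e^{u_0})/2u_0$, which exceeds 1.79 for every $u_0$. The mechanism resembles the use of spin squeezing to reach the precision limit of Ramsey spectroscopy under dephasing \cite{ulam}, with each cat acting as a spin.

\section{Grid state preparation with arbitrary lossy input states}\label{sec:limit}

We now allow any state of finitely many modes as input, provided that each mode has suffered a loss of at least $\ell$. Any excess loss can be absorbed into the input state, so we may take the loss to equal $\ell$.

A \emph{Gaussian protocol} is a finite sequence of three kinds of step: adding a pure Gaussian ancilla, applying a Gaussian unitary, and measuring one mode by homodyne detection. Each step may depend on all earlier outcomes. The output is one remaining mode, conditioned on any set of records of nonzero probability. Discarding a mode amounts to measuring it and ignoring the result, so all Gaussian channels and Gaussian measurements are included.

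\subsection{The form of the output state}
For a state $\tau$ and a pure Gaussian state $\Gamma$ with zero mean, let $\tau\boxplus\Gamma$ be the state with characteristic function $\chi_\tau(\sqrt\eta\,\bm\xi)\chi_\Gamma(\sqrt\ell\,\bm\xi)$. It is obtained by mixing $\tau$ and $\Gamma$ on beam splitters of transmissivity $\eta$.

Berry and Lvovsky showed that passive optics with arbitrary measurements cannot remove loss \cite{berry}. The next lemma is a counterpart for active optics with Gaussian measurements, in the spirit of the Gaussian no-go theorems \cite{eisert,niset}.

\begin{lemma}\label{lem:closure}
The output of a Gaussian protocol is a mixture of single-mode states $\tau\boxplus\Gamma$.
\end{lemma}

\begin{proof}
We simulate the protocol with two registers $T$ and $E$, the physical quadratures being $\hat{\bm q}=\sqrt\eta\,\hat{\bm q}_T+\sqrt\ell\,\hat{\bm q}_E$. We claim that, conditioned on a refined record, their state is always a product $\tau\otimes\Gamma$ with $\Gamma$ pure and Gaussian. Initially this holds with $\Gamma$ the vacuum.

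An ancilla $\Gamma_0$ may be taken to have zero mean. It is simulated by adding one copy to each register, because $\Gamma_0\boxplus\Gamma_0=\Gamma_0$. A symplectic map is applied to both registers. A displacement is divided by $\sqrt\eta$ and applied to $T$.

To measure $\hat x_1$, we measure both $\hat x_{T,1}$ and $\hat x_{E,1}$, and report only $\sqrt\eta\,x_{T,1}+\sqrt\ell\,x_{E,1}$. This is the same as measuring $\hat x_1$ together with $\hat x$ of the unused beam splitter port. That port is traced out, so the physical statistics are unchanged. The two measurements act on separate registers, so the state remains a product. The state of $E$ remains pure and Gaussian, and its mean can be moved into $T$.

Later steps depend only on the reported outcomes, so the claim holds throughout. Averaging over the accepted refined records proves the lemma.
\end{proof}

Replacing $\bm\xi$ by $\bm\xi/\sqrt\eta$ turns $\tau\boxplus\Gamma$ into $\tau$ with a random Gaussian displacement. Hence $\tilde\rho$ in Sec.\ \ref{sec:grid} is a physical state.

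\subsection{Noncommuting stabilizers}
On the fixed lattice, the stabilizers act on $\tau$ as
\[
U=e^{i\sqrt{2\pi\eta}\,\hat x},\qquad V=e^{i\sqrt{2\pi\eta}\,\hat p}.
\]
These commute only up to a phase of magnitude $\phi=2\pi\ell$, and so cannot both be sharp. Maximizing $|\langle U\rangle|+|\langle V\rangle|$ is the problem of the norm of the Harper operator \cite{boca}.

The same operators appear in Ref.\ \cite{matulik}. The large-cutoff optimum quoted there contains only the added vacuum noise and corresponds to $\Delta_s^2=\ell$. The following bound shows that this value is not attained on the fixed lattice. It uses a positive test function, a standard device that Mouchet has applied to the Harper operator \cite{mouchet}.

\begin{lemma}\label{lem:harper}
Let $0<\phi<\pi/2$. For real $\nu$ and $\omega$, put
\[
e_1=\frac{1-(\nu+\omega)\sin(\phi/2)}{\cos(\phi/2)},\qquad e_2=\frac\omega2\tan\phi.
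\]
Suppose that $e_1,e_2\geq0$ and that
\[
P(z)=[1+e_1z+2e_2z(2-z)]^2-1-z(2-z)(\nu+\omega z)^2
\]
is nonnegative on $[0,2]$. Then every state satisfies $|\langle U\rangle|+|\langle V\rangle|\leq1+e_1+e_2$.
\end{lemma}

\begin{proof}
By convexity it suffices to treat a pure state $\psi$. After a displacement we may assume $\langle U\rangle\geq0$. Let
\begin{align*}
e(y)&=1+e_1(1-\cos y)+e_2(1-\cos2y),\\
o(y)&=(\nu+\omega)\sin y-\tfrac\omega2\sin2y,
\end{align*}
and $r_\pm=e\pm o$. Then $r_+r_--1=P(1-\cos y)\geq0$. Since $e>0$, both $r_\pm$ are positive.

In the variable $Y=\sqrt{2\pi\eta}\,x$, the operator $V$ is a translation by $2\pi-\phi$. With $Y'=Y+2\pi-\phi$, the inequality of arithmetic and geometric means gives
\[
2|\psi(Y)\psi(Y')|\leq r_+(Y-\tfrac\phi2)|\psi(Y)|^2+r_-(Y'+\tfrac\phi2)|\psi(Y')|^2,
\]
because the arguments of $r_+$ and $r_-$ agree modulo $2\pi$. Integrating,
\[
2|\langle V\rangle|\leq\big\langle r_+(Y-\tfrac\phi2)+r_-(Y+\tfrac\phi2)\big\rangle.
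\]
The function in the brackets equals
\begin{align*}
2(1+e_1+e_2)&-2\big[e_1\cos\tfrac\phi2+(\nu+\omega)\sin\tfrac\phi2\big]\cos Y\\
&-2\big[e_2\cos\phi-\tfrac\omega2\sin\phi\big]\cos2Y.
\end{align*}
The two square brackets are 1 and 0, and $\langle\cos Y\rangle=|\langle U\rangle|$.
\end{proof}

\subsection{The loss limit}

\begin{theorem}\label{thm:limit}
The output of every Gaussian protocol obeys the following bounds.
\begin{itemize}
\item[(a)] On the rescaled lattice, $\Delta_s^2\geq\min\{\ell/\eta,\frac2\pi\ln2\}$. In particular, Eq.\ \eqref{eq:criterion} fails for $\ell\geq9.58\%$.
\item[(b)] On the fixed lattice, $\Delta_s^2\geq2\ell-O(\ell^2)$, with a constant independent of the protocol and the inputs. Equation \eqref{eq:criterion} fails for $\ell\geq5.35\%$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $f=|\langle e^{it\hat x}\rangle|+|\langle e^{it\hat p}\rangle|$. Concavity of the logarithm gives $\Delta_s^2\geq-\frac2\pi\ln(f/2)$. Since $f$ is convex in the state, Lemma \ref{lem:closure} reduces the problem to bounding $f$ for a single $\tau\boxplus\Gamma$.

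Let $g/2$ be the larger of the $x$ and $p$ variances of $\Gamma$. By symmetry we may take it to be that of $x$. The uncertainty relation gives $g\geq1$, and the other variance is at least $1/2g$. With $c=\ell t^2/4$,
\begin{equation}\label{eq:f}
f\leq e^{-cg}|\langle e^{i\sqrt\eta t\hat x}\rangle_\tau|+e^{-c/g}|\langle e^{i\sqrt\eta t\hat p}\rangle_\tau|.
\end{equation}
We write $g=e^\vartheta$ with $\vartheta\geq0$.

(a) Here $c=\pi\ell/2\eta$ and $f\leq e^{-cg}+e^{-c/g}$. The derivative of this bound with respect to $\vartheta$ has the sign of $c\sinh\vartheta-\vartheta$, which changes at most once, from negative to positive. The supremum is thus taken at $\vartheta=0$ or as $\vartheta\to\infty$, and $f\leq\max\{2e^{-c},1\}$. Finally, $\ell/\eta>0.10594$ for $\ell\geq0.0958$.

(b) Here $c=\pi\ell/2$. Suppose that $|\langle U\rangle|+|\langle V\rangle|\leq\Lambda$ for all states, with $1\leq\Lambda\leq2$. Put $\gamma=2/\Lambda-1$ and assume $8c/3+\gamma^2\leq1$. Since $|\langle V\rangle|\leq1$, Eq.\ \eqref{eq:f} gives
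\[
f\leq e^{-c/g}+(\Lambda-1)e^{-cg}.
\]
For $g\geq3$, this is at most $1+(\Lambda-1)e^{-3c}$. For $g\leq3$, we rewrite it as
\[
\Lambda e^{-c\cosh\vartheta}\,[\cosh(c\sinh\vartheta)+\gamma\sinh(c\sinh\vartheta)].
\]
Hoeffding's lemma gives $\cosh y+\gamma\sinh y\leq e^{\gamma y+y^2/2}$, and in this range $\sinh^2\vartheta\leq\frac83(\cosh\vartheta-1)$. With $k=4c/3$, we find
\begin{align*}
\ln(f/\Lambda)&\leq-c\,[k+(1-k)\cosh\vartheta-\gamma\sinh\vartheta]\\
&\leq-c\,\big[k+\sqrt{(1-k)^2-\gamma^2}\,\big]\leq-c\,(1-\gamma^2).
\end{align*}
The last line uses the assumption in the form $2(1-k)\geq1+\gamma^2$. Together, the two ranges of $g$ give
\begin{multline}\label{eq:bound}
\Delta_s^2\geq\min\Big\{\ell(1-\gamma^2)-\frac2\pi\ln\frac\Lambda2,\\
-\frac2\pi\ln\frac{1+(\Lambda-1)e^{-3c}}{2}\Big\}.
\end{multline}

For small $\ell$, we apply Lemma \ref{lem:harper} with $\omega=0$ and with $\nu>0$ solving $\nu^2\cos\frac\phi2+\nu\sin\frac\phi2=1$. Then $e_1=\nu^2$ and $P=(\nu^4+\nu^2)z^2\geq0$. Hence $\Lambda=1+\nu^2=2-\pi\ell+O(\ell^2)$. The two entries of Eq.\ \eqref{eq:bound} are $2\ell+O(\ell^2)$ and $\frac52\ell+O(\ell^2)$.

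For $\ell=0.0535$, we have $\sin\frac\phi2=0.167285$, $\cos\frac\phi2=0.985909$ and $\tan\phi=0.349411$. We take $\nu=1.04$ and $\omega=0.464$, which give $e_1=0.759100$ and $e_2=0.081063$. To the digits shown,
\[
P(z)=0.0035z+0.0008z^2+0.183z^3+0.242z^4.
\]
All coefficients are positive, so we may use $\Lambda=1.8402$, for which $\gamma=0.08684$. The entries of Eq.\ \eqref{eq:bound} are then $0.1061$ and $0.1213$, and both violate Eq.\ \eqref{eq:criterion}. Larger losses are covered by absorbing the excess into the input state.
\end{proof}

Theorems \ref{thm:asym} and \ref{thm:limit} match to leading order on both lattices. For small loss, no choice of input states and Gaussian processing improves on tapped cat breeding at that order. On the fixed lattice, one $\ell$ in the optimum $2\ell$ is vacuum noise, and the other comes from the noncommuting stabilizers. The estimate $2\ell\approx0.106$ accounts for the barrier observed in Ref.\ \cite{source}. Appendix \ref{app:sharp} shows that arbitrary inputs meet the criterion at 5.29\% and 9.57\% loss.

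\section{Evaluation methods}\label{sec:methods}

The numbers in Theorem \ref{thm:finite} are short finite sums and involve no sampling or simulation. To evaluate $T_{jj'}$, choose one string and then count the signs that are flipped in each direction. This gives
\[
T_{jj}=\binom NjF_j,\qquad T_{j+1,j}=\binom Nj\,v\,G_j,
\]
where
\begin{align*}
F_j&=\sum_i\binom ji\binom{N-j}{i}v^{2i},\\
G_j&=\sum_i\binom ji\binom{N-j}{i+1}v^{2i}.
\end{align*}
Comparing coefficients of $v^{2i}$ yields the recurrence
\begin{align*}
(j+1)G_j&=jG_{j-1}+(N-2j)F_j,\\
F_{j+1}&=F_j+v^2\,\frac{N-2j-1}{N-j}\,G_j,
\end{align*}
which starts from $F_0=1$.

By symmetry, $w_{jj}$ and $w_{j+1,j}$ depend only on $m=|j+j'-N|$. Table \ref{tab:weights} lists $Q_m=(w_{jj'}/w_{N/2,N/2})^M$. Even $m$ refers to $w_{jj}$ and odd $m$ to $w_{j+1,j}$. In this normalization,
\begin{gather*}
Z_0=1+2\sum_{m=2,4,\dots}Q_m,\qquad Z_p=2\sum_{m=1,3,\dots}Q_m,\\
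Z_x=1+2\sum_{m=2,4,\dots}Q_m\cos(m\delta).
\end{gather*}
Inserting these sums and Eq.\ \eqref{eq:eps} into Proposition \ref{prop} gives the lower part of Table \ref{tab:params}. The bounds there are rounded in the unfavorable direction.

\begin{table}[t]
\caption{Parameters and bounds for Theorem \ref{thm:finite}. The cat amplitude is $\mu=\frac D2\sqrt{N/(M\eta)}$.}
\label{tab:params}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & A & B & C & D\\ \colrule
$\ell$ & 0.051 & 0.052 & 0.070 & 0.083\\
$t^2$ & $2\pi$ & $2\pi$ & $2\pi/\eta$ & $2\pi/\eta$\\
$s$ & $10^{-1.5}$ & $\to0$ & $10^{-1.5}$ & $\to0$\\
$N,M$ & 16, 4 & 16, 4 & 16, 4 & 20, 5\\
$D/t$ & 0.98 & $\zeta$ & $\zeta$ & $\zeta$\\
$\lambda$ & 0.11 & 0.085 & 0.12 & 0.12\\ \colrule
$\alpha$ & 0.0411199 & 0.0298662 & 0.0435150 & 0.0342292\\
$\beta$ & 0.0457416 & 0.0333794 & 0.0504654 & 0.0411114\\
$u$ & 0.415087 & 0.382937 & 0.585260 & 0.706351\\
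$\delta$ & 0.062832 & 0.163363 & $-0.007478$ & 0\\ \colrule
$10^4\varepsilon\leq$ & 0.4 & 0.001 & 1.6 & 1.6\\
$Z_x/Z_0\geq$ & 0.9743 & 0.9207 & 0.9993 & 1\\
$Z_p/Z_0\geq$ & 0.8778 & 0.8466 & 0.8510 & 0.8295\\
$\Delta_x^2\leq$ & 0.0977 & 0.1047 & 0.1076 & 0.0908\\
$\Delta_p^2\leq$ & 0.1118 & 0.1061 & 0.1029 & 0.1192\\
$\Delta_s^2\leq$ & 0.1048 & 0.1054 & 0.1053 & 0.1050
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{The weights $Q_m$. Omitted entries are below $10^{-5}$.}
\label{tab:weights}
\begin{ruledtabular}
\begin{tabular}{rcccc}
$m$ & A & B & C & D\\ \colrule
1 & 0.86317 & 0.78816 & 0.86690 & 0.84423\\
2 & 0.89035 & 0.73581 & 0.97307 & 0.98196\\
3 & 0.67537 & 0.42117 & 0.81016 & 0.80701\\
4 & 0.61340 & 0.28605 & 0.87647 & 0.91653\\
5 & 0.39303 & 0.11427 & 0.67467 & 0.71589\\
6 & 0.30278 & 0.05435 & 0.67984 & 0.77759\\
7 & 0.15219 & 0.01406 & 0.45080 & 0.55335\\
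8 & 0.09259 & 0.00436 & 0.39611 & 0.55310\\
9 & 0.03217 & 0.00064 & 0.20052 & 0.33551\\
10 & 0.01366 & 0.00011 & 0.13706 & 0.29008\\
11 & 0.00263 & & 0.04288 & 0.13541\\
12 & 0.00063 & & 0.01864 & 0.09198\\
13 & 0.00004 & & 0.00238 & 0.02813\\
14 & & & 0.00044 & 0.01290\\
15 & & & & 0.00197\\
16 & & & & 0.00047\\
17 & & & & 0.00002
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Summary and Outlook}\label{sec:outlook}

We have bounded from both sides the loss at which Gaussian processing of cat states can yield a 9.75 dB qunaught state. On the fixed lattice, the threshold lies between 5.2\% and 5.35\%, and 15 dB cats already reach 5.1\%. On the rescaled lattice, it lies between 8.3\% and 9.58\%. For small loss, the optimal values of $\Delta_s^2$ are $2\ell$ and $\ell$ to leading order, and a passive circuit attains both. Going beyond these limits at a given input loss requires a non-Gaussian operation or measurement after the loss.

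Several questions remain. We have not closed the gaps for cat states at finite loss. Our examples use 64 or 100 cats and condition on every outcome. We have not estimated their success probability, and expect it to be very small, so the trade-off between rate and loss is open. Finally, we have taken the 9.75 dB criterion from Ref.\ \cite{aghaee}, and make no claim about architectures with other requirements. Theorem \ref{thm:limit}(a) and Eq.\ \eqref{eq:bound} apply unchanged if that number is revised.

\appendix

\section{Overlap of neighboring peaks}\label{app:overlap}

We bound the total weight of Eq.\ \eqref{eq:out} at $y=0$. Put $k_i=j_i-j_i'$ and $n_i=(j_i+j_i')/2$, and let $\bar n$ be the mean of the $n_i$. Completing the square in $x$ shows that a tuple has weight
\[
\prod_iw_{j_ij_i'}\;\exp\Big[-\frac{d^2}{a}\sum_i(n_i-\bar n)^2-\frac{bd^2}{4\zeta^2}\sum_ik_i^2\Big].
\]

The matrix $v^H$ is a tensor power of $\big(\begin{smallmatrix}1&v\\v&1\end{smallmatrix}\big)$, so it and $T$ are positive semidefinite. Moreover,
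\[
(j+j'-N)^2=\tfrac12(2j-N)^2+\tfrac12(2j'-N)^2-(j-j')^2.
\]
It follows that $w_{jj'}\leq\sqrt{w_{jj}w_{j'j'}}\;e^{(\beta-\alpha)(j-j')^2}$.

We set $w=0$ outside $0\leq j,j'\leq N$. Fix all $k_i$ and all differences $j_i-j_1$. By H\"older's inequality, the sum of $\prod_i\sqrt{w_{j_ij_i}w_{j_i'j_i'}}$ over a common shift of the indices is at most $Z_0$. The sum over the differences is then a Gaussian sum over a shifted lattice. By Poisson summation, it is largest when the shift vanishes, that is, when the $n_i$ are integers.

For integers $n_i$, let $g_1,\dots,g_{M-1}\geq0$ be the gaps between their sorted values. Then
\[
\sum_i(n_i-\bar n)^2=\frac1M\sum_{i<l}(n_i-n_l)^2\geq\sum_k\frac{k(M-k)}{M}g_k.
\]
Up to a common shift, at most $\prod_{k:g_k>0}\binom Mk$ tuples have given gaps. Summing the geometric series bounds the lattice sum by $\Theta_x$. The remaining sum over the $k_i$ gives $\Theta_p^M$.

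The total weight is therefore at most $(1+\varepsilon)Z_0$. The constant diagonal tuples contribute exactly $Z_0$, so the others contribute at most $\varepsilon Z_0$.

\section{Sharpness for arbitrary inputs}\label{app:sharp}

On the rescaled lattice, let the state before the loss approach an ideal qunaught state. Then $\Delta_s^2\to\ell/\eta$, which is below $0.10583$ at $\ell=9.57\%$.

On the fixed lattice, take a comb of identical narrow peaks at $x=j\sqrt{2\pi\eta}$, with amplitudes $e^{-\phi j^2/2}$. As the peak width tends to zero, Poisson summation gives
\begin{align*}
\langle U\rangle&\to e^{-\phi/4}\,\frac{\sum_kq^{k^2}\cosh\pi k}{\sum_kq^{k^2}},\\
\langle V\rangle&\to e^{-\phi/4}\,\frac{\sum_k(-1)^kq^{k^2}}{\sum_kq^{k^2}},
\end{align*}
where $q=e^{-\pi/2\ell}$ and $k$ runs over $\mathbb Z$. After the loss, $\Delta_s^2\to2\ell+O(q)$. At $\ell=5.29\%$ we have $q<10^{-12}$ and $2\ell=0.1058$, so Eq.\ \eqref{eq:criterion} is met.

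\begin{thebibliography}{99}
\bibitem{gkp} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).
\bibitem{aghaee} H. Aghaee Rad et al., Nature \textbf{638}, 912 (2025).
\bibitem{vasconcelos} H. M. Vasconcelos, L. Sanz, and S. Glancy, Opt. Lett. \textbf{35}, 3261 (2010).
\bibitem{weigand} D. J. Weigand and B. M. Terhal, Phys. Rev. A \textbf{97}, 022341 (2018).
\bibitem{source} O. Solodovnikova, U. L. Andersen, and J. S. Neergaard-Nielsen, The loss tolerance of cat breeding for fault-tolerant grid state generation, arXiv:2508.06193.
\bibitem{kim} Y. Kim and J. Lee, Performance analysis of cat and GKP breeding protocols with squeezed single-photon input, arXiv:2611.02547.
\bibitem{budinger} N. Budinger, U. L. Andersen, and P. van Loock, General photon subtraction from a Gaussian perspective, arXiv:2609.34803.
\bibitem{matulik} M. Matul\'ik and P. Marek, Loss-aware optimization of realistic GKP grid states, arXiv:2610.41388.
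\bibitem{tzitrin} I. Tzitrin et al., PRX Quantum \textbf{2}, 040353 (2021).
\bibitem{duivenvoorden} K. Duivenvoorden, B. M. Terhal, and D. Weigand, Phys. Rev. A \textbf{95}, 012305 (2017).
\bibitem{laghaout} A. Laghaout et al., Phys. Rev. A \textbf{87}, 043826 (2013).
\bibitem{zheng} Y. Zheng, A. Ferraro, A. F. Kockum, and G. Ferrini, Phys. Rev. A \textbf{108}, 012603 (2023).
\bibitem{ulam} D. Ulam-Orgikh and M. Kitagawa, Phys. Rev. A \textbf{64}, 052106 (2001).
\bibitem{berry} D. W. Berry and A. I. Lvovsky, Linear-optical processing cannot increase photon efficiency, arXiv:1004.2245; Preservation of loss in linear-optical processing, arXiv:1010.6302.
\bibitem{eisert} J. Eisert, S. Scheel, and M. B. Plenio, Phys. Rev. Lett. \textbf{89}, 137903 (2002).
\bibitem{niset} J. Niset, J. Fiur\'a\v{s}ek, and N. J. Cerf, Phys. Rev. Lett. \textbf{102}, 120501 (2009).
\bibitem{boca} F. P. Boca and A. Zaharescu, Norm estimates of almost Mathieu operators, arXiv:math-ph/0201028.
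\bibitem{mouchet} A. Mouchet, Upper and lower bounds for an eigenvalue associated with a positive eigenvector, arXiv:math/0505541.
\end{thebibliography}

\end{document}
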